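\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{df}[thm]{Definition}

\newcommand{\Cat}{\mathcal{C}_k^{(d)}}
\newcommand{\Span}{\mathcal{V}_{k,p}^{(d)}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sh}{\mathrm{Sh}}

\title{Random heirs and the shuffling of planar trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In their work on the Jacobian conjecture, Bisi, Dyszewski, Gantert, Johnston, Prochno and Schmid proved that the constant function on planar $d$-ary trees with $k$ internal vertices is close to a linear combination of indicators of shuffle classes. Their error is $O(e^{-ck})$ on average and $O(e^{-c(\log k)^2})$ on the worst tree.

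We give a one-page proof of this theorem, which makes the error exponentially small on every tree. Each vertex names one of its children as its heir, independently and uniformly. The approximating function is the probability that the tree contains a line of heirs of a given length.

We also derive the consequences for Keller mappings directly by polarisation. Together with the recent counterexample to the Jacobian conjecture, they show that in general the error cannot decay faster than exponentially.
\end{abstract}

\section{Introduction and overview}\label{sec:intro}

\subsection{The Jacobian conjecture}\label{subsec:JC}

A polynomial mapping $F\colon\mathbb{C}^n\to\mathbb{C}^n$ is called a \textbf{Keller mapping} when the determinant of its Jacobian matrix $JF$ is a non-zero constant, and a \textbf{polynomial automorphism} when it has a polynomial inverse. The Jacobian conjecture, which goes back to Keller \cite{keller}, asserted that the first property implies the second in every dimension. In July 2026, Alp\"oge \cite{alpoge} disproved it by exhibiting a Keller mapping of $\mathbb{C}^3$ that is not injective; see \cite{gao} for a full account.

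Combinatorial work on the problem concentrates on mappings $F=I-H$, where $I$ is the identity and $H$ is homogeneous of degree $d\geq2$. In multi-index notation,
\begin{equation}\label{eq:H}
H_i(X)=\sum_{|\alpha|=d}\frac{H_{i,\alpha}}{\alpha!}X^\alpha,\qquad i\in[n]:=\{1,\ldots,n\}.
\end{equation}
Such an $F$ has a formal power series inverse, and we write $g_{i,\alpha}$ for the coefficient of $X^\alpha$ in its $i^{\text{th}}$ component. If $JH$ is nilpotent, then $F$ is a Keller mapping, and the question is how small this forces the $g_{i,\alpha}$ to be.

\subsection{The approach through subtree shuffling}\label{subsec:approach}

Bisi, Dyszewski, Gantert, Johnston, Prochno and Schmid \cite{BDGJPS} related this question to one about unlabelled trees. A \textbf{$d$-Catalan tree} is a finite rooted planar tree whose internal (non-leaf) vertices all have $d$ children. Those with $k$ internal vertices, and hence $dk+1$ vertices in all, form the set $\Cat$.

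Let $v_0,\ldots,v_p$ be vertices of $T\in\Cat$, each a child of the one before. The siblings of $v_1,\ldots,v_p$ are the roots of $(d-1)p$ disjoint subtrees. Permuting these subtrees in all possible ways produces a subset of $\Cat$, called a \textbf{length-$p$ shuffle class}. We set
\[
\Span:=\mathrm{span}\{\one_{\mathcal S}\colon \mathcal S\subseteq\Cat\text{ is a length-$p$ shuffle class}\}.
\]
For a function $f$ on $\Cat$, let $\|f\|_1$ be the average of $|f|$ and let $\|f\|_\infty$ be its maximum.

The \textbf{subtree shuffling conjecture} of \cite{BDGJPS} for the pair $(d,p)$ says that $\Span$ contains the constant function $\one$ once $k$ is large. The \textbf{shuffle chain conjecture} says that, for large $k$, the uniform law on $\Cat$ is stationary for some Markov chain of the following kind: from $T$, pick a length-$p$ shuffle class containing $T$ according to a law $P_T$, and jump to a uniform element of that class. It is shown in \cite{BDGJPS} that either statement, for one $d\geq3$ and all $p$, would imply the Jacobian conjecture.

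The main unconditional theorem of that paper, \cite[Theorem 1.8]{BDGJPS}, is an approximate form of the subtree shuffling conjecture. It provides, for $d\geq2$, $p\geq1$ and all large $k$, a function $\phi_k\in\Span$ satisfying both
\begin{equation}\label{eq:old}
\|\phi_k-\one\|_1\leq Ce^{-ck}
\qquad\text{and}\qquad
\|\phi_k-\one\|_\infty\leq C'e^{-c'(\log k)^2},
\end{equation}
where the positive constants $C,c,C',c'$ depend only on $d$ and $p$. Our purpose is to give a simpler proof of this theorem.

\subsection{Main results}\label{subsec:results}

We obtain both bounds in \eqref{eq:old} from a single stronger one.

\begin{thm}[Uniform exponential approximation]\label{thm:main}
Let $d\geq2$ and $p,k\geq1$. There is a linear combination $\phi_k$ of indicators of length-$p$ shuffle classes, with non-negative coefficients, such that
\begin{equation}\label{eq:main}
0\leq 1-\phi_k(T)\leq\exp\Big(1-\frac{k}{p\,d^{p-1}}\Big)\qquad\text{for every }T\in\Cat.
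\end{equation}
In particular, \eqref{eq:old} holds for all $k\geq1$, with $C=C'=e$ and $c=c'=(p\,d^{p-1})^{-1}$.
\end{thm}

The idea is as follows. Suppose that each vertex has a distinguished child, its heir. The trees containing a line of $p$ successive heirs then split \emph{exactly} into shuffle classes, since one can shuffle along the first such line. Any fixed choice of heirs may miss some trees, but a random choice is exponentially unlikely to miss a given one.

To return to polynomial mappings, we introduce the best possible mean error
\[
\varepsilon_k(d,p):=\inf\{\|\phi-\one\|_1\colon\phi\in\Span\},
\]
which is at most $\exp(1-k/(p\,d^{p-1}))$ by Theorem \ref{thm:main}. The next two statements are the coefficient bound for Keller mappings in \cite[Theorem 5.4]{BDGJPS} and the implications \cite[Theorems 1.4 and 1.6]{BDGJPS}. We give short proofs of them as well.

\begin{thm}[Inverse coefficients]\label{thm:coeff}
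Let $H$ be as in \eqref{eq:H} with $(JH)^p=0$, and put $L:=\max_{i,\alpha}|H_{i,\alpha}|$. For $k\geq1$, $i\in[n]$ and $|\alpha|=(d-1)k+1$,
\begin{equation}\label{eq:coeff}
|g_{i,\alpha}|\leq \varepsilon_k(d,p)\cdot\#\Cat\cdot n^{k-1}\frac{|\alpha|!}{\alpha!}\Big(\frac{L}{d!}\Big)^k .
\end{equation}
\end{thm}

\begin{cor}\label{cor:implication}
Fix $d\geq3$. The validity for all $p$ of either the subtree shuffling conjecture or the shuffle chain conjecture implies the Jacobian conjecture.
\end{cor}

In view of Alp\"oge's example, both conjectures therefore fail for some $p$ whenever $d\geq3$. The failure can be quantified, and this shows that the exponential order in Theorem \ref{thm:main} cannot be improved in general, even for the mean error.

\begin{cor}[No superexponential approximation]\label{cor:sharp}
There exists $p_0$ such that
\[
\limsup_{k\to\infty}\varepsilon_k(d,p)^{1/k}>0\qquad\text{for all $d\geq3$ and $p\geq p_0$.}
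\]
\end{cor}

\subsection{Relevant literature}\label{subsec:literature}

The only earlier proof of \eqref{eq:old} known to us is the one in \cite[Sections 5 and 6]{BDGJPS}; all our references to that paper are to its arXiv version. It has three stages. First, estimates on ratios of $d$-Catalan numbers, a recursive sampling algorithm and an induction show that most trees contain a path whose side subtrees are all leaves \cite[Theorem 1.7]{BDGJPS}. This gives the mean bound with $c=(2pd^pe^p)^{-1}$. Next, a different function, built from a telescoping product of cumulative generation sizes, gives the uniform bound. Finally, the two functions are spliced together. Our proof uses one function and one estimate, and never counts or samples trees. In particular, we neither use nor reprove \cite[Theorem 1.7]{BDGJPS}.

From \cite[Section 6]{BDGJPS} we keep the indexing of shuffle classes by words, and the observation that a shuffle does not disturb the tree above its path. The other devices are standard ones from probability. We decompose an event according to a first occurrence. We follow uniformly chosen children, as in the spine construction of Lyons, Pemantle and Peres \cite{LPP}. We also split a locally dependent family into independent subfamilies by residue classes, as Hoeffding \cite{hoeffding} does for $m$-dependent sums.

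The algebraic tools are classical, and we claim no novelty for them. Tree expansions of the inverse go back to Bass, Connell and Wright \cite{BCW}. The multilinear formulation is due to Dru\.zkowski and Rusek \cite{DR} and to Yagzhev; see \cite{BBRY,piontkovski}. The vanishing of sums over shuffle classes was proved by Singer \cite{singer1,singer2} for $d=2$, and in \cite[Lemma 3.3]{BDGJPS} for general $d$ by way of labelled shuffle classes. In multilinear language no labelled classes are needed.

\subsection{Outline of the article}

\begin{itemize}
\item Section \ref{sec:heirs} contains the whole proof of Theorem \ref{thm:main}. It relies on no outside result.
\item Section \ref{sec:keller} treats inversion and nilpotency, and proves Theorem \ref{thm:coeff}.
\item Section \ref{sec:conjectures} deduces Corollaries \ref{cor:implication} and \ref{cor:sharp}.
\end{itemize}

\section{Construction of the approximation via random heirs}\label{sec:heirs}

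In this section we prove Theorem \ref{thm:main}. The integers $d\geq2$ and $p,k\geq1$ are fixed throughout.

\subsection{Indexing of shuffle classes by words}\label{subsec:words}

We regard every $d$-Catalan tree as a set of finite words in the alphabet $[d]$. The root is the empty word, the children of $u$ are $u1,\ldots,ud$, and the descendants of $u$ are the words having $u$ as a prefix. We write $|u|$ for the length of $u$, and $T_u:=\{z\colon uz\in T\}$ for the subtree rooted at $u\in T$.

A word $v$ with $|v|\geq p$ determines the path $v_0,\ldots,v_p=v$ ending at it. It therefore also determines the $m:=(d-1)p$ siblings $w_1,\ldots,w_m$ of $v_1,\ldots,v_p$, which we list in order of length. The symmetric group $S_m$ acts on $\{T\in\Cat\colon v\in T\}$ by permuting $T_{w_1},\ldots,T_{w_m}$. We call this \textbf{shuffling at $v$}. The orbits $\Sh(T,v)$ of these actions are precisely the length-$p$ shuffle classes. Directly from the definition,
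\begin{equation}\label{eq:local}
\text{a shuffle at $v$ keeps $v$ in the tree, and adds or removes only descendants of $v_0$.}
\end{equation}

\subsection{Fixed heirs}

\begin{df}
A \textbf{choice of heirs} is a map $h$ that sends every word $u$ to one of its $d$ children $h(u)$. Writing $h^j$ for the $j^{\text{th}}$ iterate of $h$, we set
\[
A_h:=\{T\in\Cat\colon h^p(u)\in T\text{ for some word }u\}.
\]
\end{df}

\begin{lemma}\label{lem:partition}
For every choice of heirs $h$, the set $A_h$ is a disjoint union of length-$p$ shuffle classes.
\end{lemma}

\begin{proof}
Fix a list of all words in order of non-decreasing length. Let $A_{h,u}$ be the set of $T\in\Cat$ for which $u$ is the first word in the list with $h^p(u)\in T$. These sets are disjoint and their union is $A_h$. It is therefore enough to show that $A_{h,u}$ is closed under shuffling at $v:=h^p(u)$. Note that $v_0=u$.

Let $T\in A_{h,u}$ and $T'\in\Sh(T,v)$. Let $w$ come before $u$ in the list, so that $h^p(w)\notin T$. Suppose that $h^p(w)$ is a descendant of $u$. As $|w|\leq|u|$, this forces $u=h^j(w)$ for some $0\leq j\leq p$. But then $h^p(w)=h^{p-j}(u)$ is a prefix of $v$ and so belongs to $T$, a contradiction. Thus $h^p(w)$ is not a descendant of $u$, and \eqref{eq:local} gives $h^p(w)\notin T'$. Since also $v\in T'$, we conclude that $T'\in A_{h,u}$.
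\end{proof}

\subsection{Random heirs}

Now let the heirs $h(u)$ be independent, each uniformly distributed on the children of $u$. We denote the law of $h$ by $\mathbf P$ and the corresponding expectation by $\mathbf E$. The tree is not random.

\begin{lemma}\label{lem:miss}
For every $T\in\Cat$ we have $\mathbf P(T\notin A_h)\leq\exp\big(1-k/(p\,d^{p-1})\big)$.
\end{lemma}

\begin{proof}
For $u\in T$, put $q_u:=\mathbf P(h^p(u)\in T)$. The word $h^p(u)$ is uniform among the $d^p$ words lying $p$ generations below $u$. Moreover, $T$ has $dk+1$ vertices, and fewer than $d^p$ words have length less than $p$. Hence
\[
\sum_{u\in T}q_u=\frac{\#\{v\in T\colon|v|\geq p\}}{d^p}\geq\frac{k}{d^{p-1}}-1 .
\]
For some residue $r$, the set $U:=\{u\in T\colon|u|\equiv r \bmod p\}$ contributes at least a fraction $1/p$ of this sum.

The word $h^p(u)$ depends only on the heirs of the words in the block $\{uz\colon|z|<p\}$. The blocks of distinct $u\in U$ are disjoint, so the words $h^p(u)$, $u\in U$, are independent. Consequently
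\[
\mathbf P(T\notin A_h)\leq\prod_{u\in U}(1-q_u)\leq\exp\Big(-\sum_{u\in U}q_u\Big)\leq\exp\Big(\frac1p-\frac{k}{p\,d^{p-1}}\Big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define
\[
\phi_k(T):=\mathbf P(T\in A_h),\qquad\text{that is,}\qquad \phi_k=\mathbf E[\one_{A_h}].
\]
Since $\Cat$ has finitely many subsets, $\phi_k$ is a finite convex combination of functions $\one_{A_h}$. By Lemma \ref{lem:partition}, each of these is a sum of indicators of length-$p$ shuffle classes. Lemma \ref{lem:miss} gives \eqref{eq:main}. Finally, \eqref{eq:old} follows because $\|\cdot\|_1\leq\|\cdot\|_\infty$ and $(\log k)^2\leq k$.
\end{proof}

\section{Keller property and polarisation}\label{sec:keller}

In this section we prove Theorem \ref{thm:coeff}. Given $H$ as in \eqref{eq:H}, let $B$ be its \textbf{polarisation}, the symmetric $d$-linear map with $B(x,\ldots,x)=H(x)$. On standard basis vectors it is given by
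\begin{equation}\label{eq:B}
B(\mathbf e_{j_1},\ldots,\mathbf e_{j_d})_i=\frac{1}{d!}H_{i,\,\mathbf e_{j_1}+\cdots+\mathbf e_{j_d}} .
\end{equation}

\subsection{Inversion formula}

To each $d$-Catalan tree $T$ we attach a polynomial mapping $E_T$. If $T$ is a single vertex, then $E_T(X):=X$. Otherwise
\begin{equation}\label{eq:E}
E_T:=B(E_{T_1},\ldots,E_{T_d}),
\end{equation}
where $T_1,\ldots,T_d$ are the subtrees at the children of the root. For $T\in\Cat$, the mapping $E_T$ is homogeneous of degree $(d-1)k+1$, the number of leaves. Hence the sum $G:=\sum_TE_T$ over all $d$-Catalan trees is a formal power series mapping.

Summing \eqref{eq:E} over $T_1,\ldots,T_d$ gives $G=X+B(G,\ldots,G)$, which says that $F\circ G=I$. Formal mappings of the form $X+(\text{higher order terms})$ form a group under composition, so
\begin{equation}\label{eq:inverse}
F^{-1}=\sum_{k\geq0}\ \sum_{T\in\Cat}E_T .
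\end{equation}

\subsection{Nilpotency}

\begin{lemma}\label{lem:vanish}
If $(JH)^p=0$, then $\sum_{T\in\mathcal S}E_T=0$ for each length-$p$ shuffle class $\mathcal S$.
\end{lemma}

\begin{proof}
For $y_1,\ldots,y_m\in\mathbb{C}^n$, where $m=(d-1)p$, consider the composition of $p$ linear maps
\[
M(y_1,\ldots,y_m):=B(y_1,\ldots,y_{d-1},\,\cdot\,)\circ\cdots\circ B(y_{m-d+2},\ldots,y_m,\,\cdot\,).
\]
It is multilinear in the $y_j$. Since $JH(y)=d\,B(y,\ldots,y,\,\cdot\,)$, the hypothesis says that $M(y,\ldots,y)=0$ for all $y$. Substituting $y=t_1y_1+\cdots+t_my_m$ and taking the coefficient of $t_1\cdots t_m$, we obtain
\begin{equation}\label{eq:polar}
\sum_{\pi\in S_m}M(y_{\pi(1)},\ldots,y_{\pi(m)})=0 .
\end{equation}

Let $\mathcal S=\Sh(T,v)$, with the notation of Section \ref{subsec:words}. Fix $x\in\mathbb{C}^n$ and put $y_j:=E_{T_{w_j}}(x)$. Applying \eqref{eq:E} along the path from the root to $v$, and using the symmetry of $B$, we find
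\[
E_T(x)=R\,M(y_1,\ldots,y_m)\,E_{T_v}(x),
\]
where the linear map $R$ depends only on $x$ and on the part of $T$ outside the subtree at $v_0$. A shuffle at $v$ permutes the $y_j$ and changes neither $R$ nor $T_v$. By \eqref{eq:polar}, the values $E_{T'}(x)$ over the $m!$ shuffles $T'$ of $T$ add up to zero. Every element of the orbit $\mathcal S$ occurs equally often among these shuffles, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:coeff}}

\begin{proof}[Proof of Theorem \ref{thm:coeff}]
Let $\phi\in\Span$. Lemma \ref{lem:vanish} gives $\sum_{T\in\Cat}\phi(T)E_T=0$. By \eqref{eq:inverse}, $g_{i,\alpha}$ is therefore the coefficient of $X^\alpha$ in the $i^{\text{th}}$ component of
\[
\sum_{T\in\Cat}(1-\phi(T))E_T .
\]
Expand \eqref{eq:E} in coordinates. The coefficient of $X^\alpha$ in $(E_T)_i$ is a sum of $n^{k-1}|\alpha|!/\alpha!$ terms: we choose an index in $[n]$ at each of the $k-1$ internal vertices other than the root, and distribute the factors of $X^\alpha$ among the leaves. Each term is a product of $k$ of the numbers \eqref{eq:B}, so its modulus is at most $(L/d!)^k$. As $\sum_T|1-\phi(T)|=\#\Cat\cdot\|\phi-\one\|_1$, taking the infimum over $\phi$ yields \eqref{eq:coeff}.
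\end{proof}

\section{The shuffle conjectures}\label{sec:conjectures}

In this section we prove the two corollaries. Like \cite{BDGJPS}, we rely on the classical reduction to the homogeneous case.

\begin{thm}[Bass, Connell and Wright \cite{BCW}; Yagzhev \cite{yagzhev}]\label{thm:BCW}
If the Jacobian conjecture fails, then in some dimension $n_0$ there is a cubic homogeneous mapping $K$ such that $JK$ is nilpotent and $I-K$ is not a polynomial automorphism.
\end{thm}

Given such a $K$ and any $d\geq3$, define a homogeneous mapping of degree $d$ on $\mathbb{C}^{n_0+1}$ by
\begin{equation}\label{eq:pad}
H(x,t):=(t^{d-3}K(x),\,0).
\end{equation}
Its Jacobian matrix is block triangular with nilpotent diagonal blocks, so $(JH)^{n_0+1}=0$. Moreover, $I-H$ is not a polynomial automorphism, since setting $t=1$ in a polynomial inverse would give one for $I-K$.

\subsection{Proof of Corollary \ref{cor:implication}}

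\begin{proof}[Proof of Corollary \ref{cor:implication}]
As observed in \cite{BDGJPS}, the uniform law is stationary for a shuffle chain exactly when
\[
\one=\sum_{T\in\Cat}\ \sum_{\mathcal S\ni T}\frac{P_T(\mathcal S)}{\#\mathcal S}\,\one_{\mathcal S}.
\]
So, under either conjecture, for every $p$ we have $\varepsilon_k(d,p)=0$ for all large $k$. By \eqref{eq:inverse} and Theorem \ref{thm:coeff}, the inverse of $I-H$ is then a polynomial whenever $H$ is homogeneous of degree $d$ and $JH$ is nilpotent. This rules out the mapping \eqref{eq:pad}, and Theorem \ref{thm:BCW} gives the Jacobian conjecture.
\end{proof}

\subsection{Proof of Corollary \ref{cor:sharp}}

Here we use two further facts: the Jacobian conjecture is false \cite{alpoge,gao}, and an injective Keller mapping of $\mathbb{C}^n$ is a polynomial automorphism \cite[Theorem 2.1]{BCW}.

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
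Take $K$ and $n_0$ from Theorem \ref{thm:BCW}, and set $n=p_0:=n_0+1$. Let $d\geq3$ and $p\geq p_0$, and let $H$ be given by \eqref{eq:pad}. Then $(JH)^p=0$, and the Keller mapping $F=I-H$ is not injective.

Suppose that $\varepsilon_k(d,p)^{1/k}\to0$. A tree is determined by which of its vertices, read in depth-first order, are leaves, so $\#\Cat\leq2^{dk+1}$. By Theorem \ref{thm:coeff} and the multinomial theorem, for every $\rho>0$ and $i\in[n]$,
\[
\sum_\alpha|g_{i,\alpha}|\rho^{|\alpha|}\leq\rho+\sum_{k\geq1}\varepsilon_k(d,p)\,2^{dk+1}n^{k-1}\Big(\frac{L}{d!}\Big)^k(n\rho)^{(d-1)k+1}<\infty .
\]
The formal inverse of $F$ thus defines an entire mapping $G$. The entire mapping $G\circ F$ has Taylor series $I$, so it is the identity of $\mathbb{C}^n$. This makes $F$ injective, a contradiction.
\end{proof}

The cubic homogeneous counterexample in dimension $18$ in de Bondt's preprint \cite{debondt} allows the choice $p_0=19$.

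\end{document}
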